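# Drift and heating of interacting electrons, positrons and photons in constant electric and magnetic fields of arbitrary strength and direction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coupled kinetic equations of electrons, positrons and photons in constant fields $\mathbf E$, $\mathbf H$ are solved at large times, with the drift velocity and the temperature determined self-consistently. For every conservative collision term, the Pauli principle limits the energy density to $O(t^4)$, and this exponent is optimal. The exponential growth of photons predicted for $E>H$ therefore does not occur.

For the nonlinear covariant relaxation collision term, the actual behaviour is found for all fields and for symmetric initial states arbitrarily far from equilibrium. There are three regimes: a) in crossed fields with $E<H$, the system relaxes exponentially to a drifting equilibrium; b) in crossed fields with $E=H$, the temperature saturates and the Lorentz factor grows as $t^{1/3}$; c) in all other fields, the temperature grows as a power of time, and the drift velocity tends to a subluminal root of a cubic that depends on the fields alone. All leading coefficients are obtained.

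## 1. Introduction

Gassym [1,2] studied the heating and mutual drag of carriers and photons in strong fields. In units $\hbar=c=k_B=1$, his equation for photons of velocity $\mathbf v$ is

$$\partial_tN=\beta\,[N_i-(1-\mathbf u\cdot\mathbf v)N].\tag{1}$$

Here $\beta$ is a collision frequency, $N_i$ a thermal source and $\mathbf u$ the drift velocity. With these held fixed, $N$ has a stationary limit for $u<1$ and grows exponentially for $u>1$. The second case was associated with $E>H$. But $\mathbf u$ and $N_i$ must change as the system absorbs energy and momentum, so the fate of the coupled system remained open.

Parts of this problem have been treated elsewhere. The drifting equilibrium in crossed fields with $E<H$ is classical [3], and the linear response around it was calculated in [4]. The kinetics of pairs and photons in a pure electric field was followed numerically in [5]. Power-law Joule heating of a neutral conformal plasma at $H=0$, where there is no drift, was obtained by a formal late-time expansion in holography [6].

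Among rigorous results, the covariant relaxation model of Anderson and Witting [7] was solved near equilibrium and without fields in [8]. The closest theorem for a driven plasma is that of He, Höfer, Ji and Winter [9]. They prove linear acceleration and logarithmic heating for the nonrelativistic Landau equation. Their collision operator is more realistic than ours and they allow spatial dependence, but they require $H=0$, a strong electric field and nearly Maxwellian data.

Below, the nonlinear relativistic problem is solved without a smallness assumption on the fields or the data. To our knowledge the classification, the law at $E=H$ and the limiting velocity are new. The proof borrows Young's inequality for relative entropy, as used in [10], and a modified entropy of the type used in [11].

## 2. General

**The equations.** The index $s=+1,-1,0$ labels positrons, electrons and photons. They have charge $sq$, energy $\varepsilon=(p^2+s^2m^2)^{1/2}$ with $m>0$, and velocity $\mathbf v=\mathbf p/\varepsilon$. The plasma is uniform and neutral. The fields are maintained constant and do not both vanish. We choose axes such that

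$$\mathbf H=H\hat{\mathbf z},\qquad \mathbf E=(0,E_y,E_z),\qquad E_y\ge0,\qquad \Sigma:=|\mathbf E\times\mathbf H|=E_yH .$$

The occupation numbers obey $0\le f_\pm\le1$, $f_0\ge0$ and

$$\partial_tf_s+sq(\mathbf E+\mathbf v\times\mathbf H)\cdot\nabla_pf_s=I_s.\tag{2}$$

Write $\langle\psi\rangle=\sum_s\int\psi_s\,2d^3p/(2\pi)^3$. The densities of energy, momentum, current and carriers are

$$W=\langle\varepsilon f\rangle,\qquad P=\langle p_xf\rangle,\qquad \mathbf J=q\langle s\mathbf vf\rangle,\qquad n=\langle s^2f\rangle .$$

If collisions conserve energy, momentum and charge, then

$$\dot W=\mathbf J\cdot\mathbf E,\qquad \dot P=HJ_y.\tag{3}$$

**Theorem 1.** *For any collision term, a solution of finite energy obeying (3) satisfies*

$$(2\pi^2W(t))^{1/4}\le(2\pi^2W(0))^{1/4}+qEt/3.\tag{4}$$

*If $E_z=0$, then $HW-EP$ is constant. If moreover $E<H$, then $W(t)\le W(0)(H+E)/(H-E)$.*

*Proof.* Put $W=K^4/2\pi^2$. At given $n$, the moment $\langle s^2|\mathbf p|f\rangle\le W$ is smallest for filled Fermi spheres. Hence $n\le2K^3/3\pi^2$, and $\dot W\le qEn$ gives $\dot K\le qE/3$. The rest follows from (3) and $|P|\le W$. ∎

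Thus photon occupations cannot grow exponentially on any set of momenta of positive measure.

**The collision term.** Rotation by $\pi$ about the $x$ axis, combined with charge conjugation, preserves the Lorentz force. We call a state *admissible* if $\langle(1+\varepsilon)f\rangle<\infty$, its entropy is positive, and it has this symmetry:

$$f_s(p_x,\mathbf p_\perp)=f_{-s}(p_x,-\mathbf p_\perp).\tag{5}$$

Examples are the initial equilibrium of [1] and equilibria streaming along $x$. In such states the momentum is parallel to $x$ and the current is perpendicular to it.

For a rapidity $\chi$, put $u=\tanh\chi$, $\gamma=\cosh\chi$ and $\varepsilon_\chi=\gamma(\varepsilon-up_x)$. Following [7], we take

$$I_s=r_s\,\nu(T)\,\frac{\varepsilon_\chi}{\varepsilon}\,(M_s-f_s),\qquad M_s=\frac1{e^{\varepsilon_\chi/T}\pm1}.\tag{6}$$

Upper signs refer to carriers. We set $r_\pm=1$, and $r_0>0$ is arbitrary. The functions $T(t)$ and $\chi(t)$ are fixed by $\langle\varepsilon I\rangle=\langle p_xI\rangle=0$. Charge and transverse momentum are conserved by (5).

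In the Rayleigh–Jeans limit, the photon part of (6) is (1) with $\beta=r_0\nu\gamma$ and $N_i=T/\gamma\varepsilon$. So (6) is a conservative closure of that equation.

The rate $\nu$ is any positive $C^1$ function with $cT\le\nu\le C$ for $T\le1$, and

$$\nu\sim\nu_0T^k,\qquad T\,d\nu/dT=O(\nu)\qquad(T\to\infty),\qquad -1<k\le1.\tag{7}$$

A constant rate has $k=0$. Hot QED at fixed coupling has the scaling $k=1$ [12].

Let $\rho(T)$ and $\Pi(T)$ be the equilibrium energy density and pressure at rest, and put $w=\rho+\Pi$, $g=\rho-\Pi$. Let $\bar M$ be the distribution of the form $M$ that has the same $W$ and $P$ as $f$. Its parameters carry a bar and solve

$$A:=W+P=\tfrac12\big(w(\bar T)e^{2\bar\chi}+g(\bar T)\big),\qquad B:=W-P=\tfrac12\big(w(\bar T)e^{-2\bar\chi}+g(\bar T)\big).\tag{8}$$

We call $\bar T$ and $\bar u$ the temperature and drift velocity of the system. Its relative distance from equilibrium is $R=\langle\varepsilon|f-\bar M|\rangle/W$. Finally, with $M$ at rest, define

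$$\Omega^2(T)=q^2\langle s^2(1-v^2/3)M/\varepsilon\rangle,\qquad\sigma(T)=\Omega^2/\nu.\tag{9}$$

As $T\to\infty$, $\Omega^2\sim q^2T^2/9$ and $\rho\sim3\Pi\sim11\pi^2T^4/60$.

**Theorem 2.** *For every admissible initial state, (2) and (6) have a unique global mild solution in $L^1((1+\varepsilon)d^3p)$. As $t\to\infty$ it behaves as follows.*

***I.*** *If $\mathbf E\cdot\mathbf H=0$ and $E<H$, then $\bar u\to E/H$, $\bar T\to T_*$ and $R\to0$ exponentially fast, where $\rho(T_*)=W(0)-EP(0)/H$.*

***II.*** *If $\mathbf E\cdot\mathbf H=0$ and $E=H$, then $\bar T\to T_*$, where $g(T_*)=2B(0)$, and*

$$\bar\gamma^3\sim\frac{3\sigma(T_*)E^2}{4w(T_*)}\,t,\qquad R=O(t^{-1/3}).\tag{10}$$

***III.*** *If $\mathbf E\cdot\mathbf H\ne0$ or $E>H$, then $\bar u\to u_*$, the unique root in $(-1,1)$ of*

$$\Phi(u):=H^2u^3-5\Sigma u^2+(4E^2+3H^2)u-3\Sigma=0.\tag{11}$$

*With $\gamma_*=(1-u_*^2)^{-1/2}$,*

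$$\bar T^{\,2+k}\sim\frac{5(2+k)\,q^2(E^2-u_*\Sigma)}{11\pi^2\nu_0\,\gamma_*(3+u_*^2)}\,t,\qquad R=O\big(t^{-(1+k)/(2+k)}\big).\tag{12}$$

The proof first excludes runaway of the drift in regime III. It then derives Ohm's law with a controlled error and integrates (3). The signs $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds with constants independent of $t$.

**Estimates at a fixed time.** Put $\theta=W^{1/4}$, $\zeta=\varepsilon_\chi/T$ and $\langle\psi\rangle_\chi=\langle\varepsilon_\chi\psi/\varepsilon\rangle$. Since $d^3p/\varepsilon$ is invariant, the last bracket is the ordinary momentum integral in the frame of rapidity $\chi$. The longitudinal momentum $p_\chi$ in that frame obeys $\varepsilon_\chi\pm p_\chi=e^{\mp\chi}(\varepsilon\pm p_x)$. Also $1/(2\gamma)\le\varepsilon_\chi/\varepsilon\le2\gamma$.

The conditions on $T$ and $\chi$ read $\langle r_sp_\chi f\rangle_\chi=0$ and $\langle r_s\varepsilon_\chi f\rangle_\chi=\langle r_s\varepsilon_\chi M\rangle_\chi$. The first gives

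$$e^{4\chi}=\frac{\langle r_s(\varepsilon+p_x)^2f/\varepsilon\rangle}{\langle r_s(\varepsilon-p_x)^2f/\varepsilon\rangle}.\tag{13}$$

The right side of the second has positive derivative in $T$, and is $\asymp T^4$ at all temperatures because of the photons. So $T$ is unique too. Substituting $\varepsilon=\gamma(\varepsilon_\chi+up_\chi)$ in the numerator of $\langle r_s\varepsilon^2f/\varepsilon\rangle$, where the cross term vanishes, gives $W\asymp\gamma^2T^4$.

Equations (8) imply $(2A-g)(2B-g)=w^2$. By monotonicity this has exactly one root with $g<2\min(A,B)$, so $\bar M$ is well defined.

The map $(\ln\bar T,\bar\chi)\mapsto(\ln A,\ln B)$ is globally bi-Lipschitz. Indeed, $w$, $g$ and their derivatives in $\ln T$ are $\asymp T^4$, so both entries of the first column of the Jacobian are $\asymp1$. The entries of the second column have opposite signs and modulus at most 2, and one of them has modulus at least 1.

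Comparison with Fermi spheres gives, for $|\psi_\pm|\le1$ and in any frame,

$$\langle s^2|\psi|\rangle_\chi\lesssim\langle\varepsilon_\chi|\psi|\rangle_\chi^{3/4},\qquad\langle s^2|\psi|/\varepsilon\rangle\lesssim\langle s^2|\psi|\rangle_\chi^{2/3}.\tag{14}$$

The entropy is $S=\langle\varphi(f)\rangle$, where $\varphi(f)=-f\ln f\mp(1\mp f)\ln(1\mp f)$. Since $\varphi'(M)=\zeta$, concavity gives

$$h(f|M):=\varphi(M)-\varphi(f)+\zeta(f-M)\ge0.$$

The Legendre transform of $h$ in the variable $f-M$ vanishes at zero, together with its derivative. Its second derivative at $\lambda$ is $M(1\mp M)$ with $\zeta$ replaced by $\zeta-\lambda$. Young's inequality therefore gives

$$\lambda|f-M|\le h(f|M)+\begin{cases}\lambda^2e^\lambda M&\text{for carriers, }\lambda\ge0,\\ \lambda^2/\sinh^2(\zeta/4)&\text{for photons, }0\le\lambda\le\zeta/2.\end{cases}\tag{15}$$

Define $\hat h=\langle h(f|M)\rangle_\chi$ and

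$$\alpha=T^{-3}\langle(s^2+\zeta)|f-M|\rangle_\chi .$$

By (14), $\alpha\lesssim1$. Taking $\lambda=\delta(s^2+\zeta)$ with $\delta\le1/2$ in (15) gives $\delta T^3\alpha\le\hat h+C\delta^2T^3$. We choose $\delta$ to be a small multiple of $\alpha$. Using also $\mathbf J=q\langle s(\mathbf p_\perp/\varepsilon_\chi)(f-M)\rangle_\chi$, we obtain

$$T^3\alpha^2\lesssim\hat h,\qquad|\mathbf J|\lesssim\langle s^2|f-M|\rangle_\chi\le T^3\alpha.\tag{16}$$

Next, $\langle(\varepsilon\pm p_x)|f-M|\rangle\le4\gamma e^{\pm\chi}T^4\alpha$, while $\langle(\varepsilon\pm p_x)M\rangle\asymp\gamma e^{\pm\chi}T^4$. By the bi-Lipschitz property there is $\alpha_0>0$ such that

$$|\ln(T/\bar T)|+|\chi-\bar\chi|\lesssim\alpha\qquad\text{when }\alpha\le\alpha_0.\tag{17}$$

Let $\bar S=\bar\gamma w(\bar T)/\bar T$ be the entropy of $\bar M$, and put $\Delta=\bar S-S$. As $f$ and $\bar M$ have equal energy and momentum,

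$$\Delta=\langle h(f|\bar M)\rangle=\langle h(f|M)\rangle-\langle h(\bar M|M)\rangle .$$

So $0\le\Delta\le2\gamma\hat h$. Likewise $\bar S\le\langle\varphi(M)+\zeta f\rangle\lesssim\gamma T^3$. Consequently

$$\gamma T^2\asymp\bar\gamma\bar T^2\asymp\theta^2,\qquad S/\theta^2\lesssim\bar T\lesssim T\lesssim\theta.\tag{18}$$

Finally, apply (15) to $\bar M$ with $\lambda=\frac12(\Delta/\bar S)^{1/2}(s^2+\bar\zeta)$ and integrate in the laboratory frame. Since $\varepsilon\le2\bar\gamma\bar T\bar\zeta$, this gives

$$\langle(s^2+\bar\zeta)|f-\bar M|\rangle\lesssim(\bar S\Delta)^{1/2},\qquad R\lesssim(\Delta/\bar S)^{1/2}.\tag{19}$$

**Existence and entropy production.** The Lorentz flow is smooth, preserves volume, and changes $\varepsilon$ at a bounded rate. It therefore defines a strongly continuous group on $L^1((1+\varepsilon)d^3p)$. The parameters $T,\chi$ are smooth functions of finitely many bounded moments, so $I$ is locally Lipschitz near any admissible state. The contraction principle gives a unique local solution, which inherits (5). Along characteristics $f$ relaxes towards $M$, so the bounds on the occupation numbers persist.

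Along a characteristic, $d\varphi(f)/dt=(\varphi'(f)-\varphi'(M))I+\zeta I$. The first term is nonnegative, and the second is integrable with $\langle\zeta I\rangle=0$. By Tonelli's theorem $S$ is absolutely continuous, and

$$\dot S=D:=\nu\langle r_s[h(f|M)+h(M|f)]\rangle_\chi\gtrsim\nu\hat h\gtrsim\nu T^3\alpha^2+\nu\Delta/\gamma.\tag{20}$$

Thus $S\ge S(0)>0$ and $\theta\gtrsim1$. By (4) and (18), the quantities $T$, $1/T$ and $\gamma$ are bounded on finite intervals. So are the norms of $f$ and $I$, and the solution is global.

**Lemma 1.** *In regime III, $T\asymp\bar T\asymp\theta\asymp S^{1/3}$, the factors $\gamma$ and $\bar\gamma$ are bounded, and $t\lesssim\theta^{2+k}$.*

*Proof.* Put $n_M=\langle s^2M\rangle_\chi$. By (15), for $0<\delta\le1$,

$$\langle s^2|f-M|\rangle_\chi\le\hat h/\delta+3\delta n_M.$$

On the half-space $up_\chi\ge0$ we have $\varepsilon\ge\gamma\varepsilon_\chi$, so $n/\gamma\ge n_M/2-\langle s^2|f-M|\rangle_\chi$. Taking first $\delta=1/12$, and then a general $\delta$, we find

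$$n_M\lesssim\frac n\gamma+\frac D\nu,\qquad|\mathbf J|\lesssim\frac{\delta n}\gamma+\frac D{\delta\nu}.\tag{21}$$

In regime III there is a unit vector $\boldsymbol\ell\perp\hat{\mathbf x}$ with $\boldsymbol\ell\cdot(\mathbf E+\mathbf v\times\mathbf H)\ge c>0$ for all $|\mathbf v|\le1$. It is $\pm\hat{\mathbf z}$ if $E_z\neq0$, and $\hat{\mathbf y}$ otherwise. The moment $Q=\langle s\,\boldsymbol\ell\cdot\mathbf p\,f\rangle$ satisfies $|Q|\le\theta^4$ and

$$\dot Q\ge cqn-\nu\langle s^2|\mathbf p_\perp||f-M|\rangle_\chi .$$

For $\mu(1+T)\le1/2$ we have

$$\langle s^2p_\perp^2e^{\mu|\mathbf p_\perp|}M\rangle_\chi\lesssim(1+T)^2n_M .$$

For $T\ge1$ this follows by scaling. For $T\le1$ it follows because $M\asymp e^{-\zeta}$ and the Boltzmann mean of an increasing function of energy increases with $T$.

Now use (15) with $\lambda=\mu|\mathbf p_\perp|$ and $\mu=\mu_0\theta^{-2-k}$, where $\mu_0$ is small. By (21) and the bound $\nu(1+T)^2\lesssim\theta^{2+k}$,

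$$\nu\langle s^2|\mathbf p_\perp||f-M|\rangle_\chi\lesssim D/\mu+\mu\nu(1+T)^2n_M\lesssim D/\mu+\mu_0n.$$

Fixing $\mu_0$ small enough, we get $c'n\le\dot Q+C\theta^{2+k}D$ with $c'>0$.

Set $Z=1+\int_0^t|\mathbf J|\theta^{-1}dt$. By (3), $|\dot\theta|\lesssim|\mathbf J|\theta^{-3}$, and so $\theta^3\lesssim Z$. Divide the inequality for $n$ by $\theta^{2+k}$ and integrate by parts:

$$\int_0^tn\theta^{-2-k}dt\lesssim1+\theta^{2-k}+\int_0^t|\mathbf J|\theta^{-2-k}dt+S\lesssim Z+S.\tag{22}$$

Next choose $\delta=\min(1,\eta\gamma\theta^{-1-k})$ in (21), with $0<\eta\le1$:

$$\frac{|\mathbf J|}\theta\lesssim\eta\,n\theta^{-2-k}+\frac1\eta\Big(\frac1{\theta\nu}+\frac{\theta^k}{\gamma\nu}\Big)D .$$

For $T\ge1$ the bracket is bounded, since $k>-1$ and $\theta^k/(\gamma\nu)\asymp\gamma^{k/2-1}$. For $T\le1$ it is $\lesssim1/(\theta T)+\theta^{k-2}T\lesssim\theta/S+1$, by (18). Integrating, and using (22) and $D=\dot S$, gives

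$$Z\lesssim1+\eta(Z+S)+\eta^{-1}\big[S+Z^{1/3}\ln(S/S(0))\big].$$

A small fixed $\eta$ yields $Z\lesssim S$, hence $\theta^3\lesssim S$. The first two assertions now follow from (18).

In particular $T\gtrsim1$, so $n_M\gtrsim\theta^3$ and (21) gives $\theta^3\lesssim n+\theta^{-k}D$. By (22),

$$X:=1+\int_0^t\theta^{1-k}dt\lesssim S\asymp\theta^3.$$

Therefore $\dot X\gtrsim X^{(1-k)/3}$, and $t\lesssim X^{(2+k)/3}\lesssim\theta^{2+k}$. ∎

**The comoving fields.** Put $\mathbf a=\mathbf E+H\hat{\mathbf y}$ and $\mathbf b=\mathbf E-H\hat{\mathbf y}$. Then $\dot A=\mathbf J\cdot\mathbf a$ and $\dot B=\mathbf J\cdot\mathbf b$. The electric field in the frame $\bar\chi$ is

$$\boldsymbol{\mathcal E}=\bar\gamma(\mathbf E-\bar uH\hat{\mathbf y})=\tfrac12(e^{-\bar\chi}\mathbf a+e^{\bar\chi}\mathbf b).$$

Both it and the comoving magnetic field $\boldsymbol{\mathcal H}$ are bounded by $F=e^{-\bar\chi}|\mathbf a|+e^{\bar\chi}|\mathbf b|$.

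In regime I, Theorem 1 and (18) show that $T,\bar T,\gamma,\bar\gamma\asymp1$.

In regime II, $\mathbf b=0$ and $B$ is constant, so $\bar T\lesssim1$. If $\bar\chi\ge0$, then $\bar T^4\asymp B$. If $\bar\chi\le0$, then $W\le B$, and (18) gives $\bar T\gtrsim1$. Hence $\bar T\asymp1$, and $\bar\chi$ is bounded below by (8).

Together with Lemma 1, this shows that in all three regimes

$$T\gtrsim\bar T\gtrsim1,\qquad\nu T\gtrsim1,\qquad F\asymp1/\bar\gamma.$$

The bi-Lipschitz property and (16) then give

$$\Big|\frac{d\bar\chi}{dt}\Big|+\Big|\frac{d\ln\bar T}{dt}\Big|\lesssim\frac{|\mathbf J|F}{\bar\gamma\bar T^4}\lesssim\frac{|\mathbf J|}W\lesssim\frac\alpha{\gamma^2T}.\tag{23}$$

From now on $\Omega$ and $\sigma$ are evaluated at $\bar T$, and $\bar\nu=\nu(\bar T)$. With $\kappa=\max(0,-k)<1$ we have $1/\nu+1/\bar\nu\lesssim\theta^\kappa$. Define

$$\mathbf V=\mathbf p_\perp/\varepsilon_{\bar\chi},\qquad\mathbf G=q\langle s\mathbf Vf\rangle,\qquad\theta_m(t)=\max_{[0,t]}\theta .$$

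Moments odd in $s$ vanish for $M$ and $\bar M$. Hence $|\mathbf G|\lesssim\gamma T^3\alpha\lesssim\theta^3$.

**Lemma 2 (Ohm's law).** *In all regimes*

$$\dot{\mathbf G}+\nu\mathbf J=\Omega^2\boldsymbol{\mathcal E}+O\big(F\bar T^2\alpha^{2/3}+\nu T^3\alpha^2\big),\tag{24}$$

*and in regime I the remainder is $O(\alpha)$. Moreover, for every $\eta>0$,*

$$\Big|\int_0^t(\mathbf J-\sigma\boldsymbol{\mathcal E})\,dt\Big|\le\eta\int_0^t\sigma F\,dt+C_\eta\,\theta_m^{3+\kappa}.\tag{25}$$

*Proof.* Multiply (2) by $qs\mathbf V$ and integrate. Three terms contribute to $\dot{\mathbf G}$.

*The force.* Let $\mathbf v'$ be the particle velocity in the frame $\bar\chi$, so that $\mathbf V=\mathbf v'_\perp$. The operator $\varepsilon\,d/dt$ along a trajectory is Lorentz invariant. The force term is therefore

$$q^2\big\langle s^2\big[\boldsymbol{\mathcal E}+\mathbf v'\times\boldsymbol{\mathcal H}-\mathbf v'(\mathbf v'\cdot\boldsymbol{\mathcal E})\big]_\perp f/\varepsilon\big\rangle .$$

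For $f=\bar M$ it equals $\Omega^2\boldsymbol{\mathcal E}$ by isotropy. The error is $\lesssim F\langle s^2|f-\bar M|/\varepsilon\rangle$.

If $\alpha\le\alpha_0$, then (17) gives $\langle s^2|f-\bar M|\rangle_\chi\lesssim\bar T^3\alpha$, and (14) bounds the error by $CF\bar T^2\alpha^{2/3}$. If $\alpha>\alpha_0$, apply (14) to $f$ in the frame $\chi$ and to $\bar M$ in the frame $\bar\chi$. The error is then $\lesssim FT^2\lesssim\nu T^3\alpha^2$. In regime I, using $\varepsilon_\chi\ge m$ instead of (14) gives $O(\alpha)$.

*The change of frame.* Since $|\partial\mathbf V/\partial\bar\chi|\le1$, (23) bounds this term by $C\gamma T^3\alpha\,|d\bar\chi/dt|\lesssim T^2\alpha^2\lesssim\nu T^3\alpha^2$.

*The collisions.* They give $-q\nu\langle s\mathbf V(f-M)\rangle_\chi$. By (17), $|\mathbf V-\mathbf p_\perp/\varepsilon_\chi|\le\min(2,|\chi-\bar\chi|)\lesssim\alpha$. So this term is $-\nu\mathbf J+O(\nu T^3\alpha^2)$, which proves (24).

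Now divide (24) by $\bar\nu$. By (7), (17), (20) and (23),

$$\Big|\mathbf G\frac{d}{dt}\frac1{\bar\nu}\Big|\lesssim\frac{T^2\alpha^2}{\bar\nu}\lesssim\theta^\kappa D,\qquad\Big|\Big(1-\frac\nu{\bar\nu}\Big)\mathbf J\Big|\lesssim\Big(1+\frac\nu{\bar\nu}\Big)T^3\alpha^2\lesssim\theta^\kappa D.$$

Also $\sigma\asymp\bar T^2/\bar\nu$, $\alpha^{2/3}\le\eta+C_\eta\alpha^2$ and $\sigma F\alpha^2\lesssim\theta^\kappa D$. After rescaling $\eta$,

$$\Big|\mathbf J-\sigma\boldsymbol{\mathcal E}+\frac d{dt}\frac{\mathbf G}{\bar\nu}\Big|\le\eta\sigma F+C_\eta\theta^\kappa D.$$

Integration gives (25), because $\int_0^tD\,dt\le S\lesssim\theta^3$ and $|\mathbf G|/\bar\nu\lesssim\theta^{3+\kappa}$. ∎

**Regime I.** Let $M_*$ be the equilibrium with $u_*=E/H$ and temperature $T_*$, and let $S_*$ be its entropy. We have $\rho(\bar T)=W-\bar uP$ and, by Theorem 1, $\rho(T_*)=W-u_*P$. Thus $|\bar T-T_*|\lesssim|\bar u-u_*|\asymp|\boldsymbol{\mathcal E}|$.

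The same conservation law gives $S_*-\bar S=\langle h(\bar M|M_*)\rangle$. This smooth function of $(\bar T,\bar u)$ vanishes only at $(T_*,u_*)$, where its Hessian $\langle M_*(1\mp M_*)(d\zeta)^2\rangle$ is positive definite. The parameters stay in a compact set, so $S_*-\bar S\asymp\mathcal E^2$.

By (19), $|\mathbf G|\lesssim\Delta^{1/2}$. For a small fixed $\delta>0$ it follows that

$$L:=S_*-S-\delta\,\mathbf G\cdot\boldsymbol{\mathcal E}\asymp\Delta+\mathcal E^2 .$$

The quantities $\mathbf J$, $\mathbf G$ and $d\boldsymbol{\mathcal E}/dt$ are $O(\alpha)$. Hence (24) gives $d(\mathbf G\cdot\boldsymbol{\mathcal E})/dt\ge c\mathcal E^2-C\alpha^2$. By (20), $D\gtrsim\alpha^2+\Delta$. Therefore $\dot L\le-c'L$ for small $\delta$, which with (19) proves assertion I.

**Regime II.** Here $\mathbf a=2\mathbf E$ and $\boldsymbol{\mathcal E}=e^{-\bar\chi}\mathbf E$. Put $Y=2E^2\int_0^t\sigma e^{-\bar\chi}dt$. By (25), for every $\eta>0$,

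$$|A-Y|\le\eta Y+C_\eta\theta_m^{3+\kappa}.$$

Since $2\theta^4=A+B$, $Y$ increases and $3+\kappa<4$, we get $\theta_m^4\lesssim1+Y$. If $Y$ were bounded, $\bar\gamma$ would be bounded and $\dot Y\gtrsim1$, a contradiction. Hence $Y\to\infty$ and $A\sim Y$.

Equations (8) now give $\bar\chi\to\infty$, $g(\bar T)\to2B$ and $2Y\sim w(T_*)e^{2\bar\chi}$. Consequently

$$\frac{d}{dt}Y^{3/2}\to3E^2\sigma(T_*)\sqrt{w(T_*)/2},\qquad e^{3\bar\chi}\sim\frac{6\sigma(T_*)E^2}{w(T_*)}\,t .$$

As $\bar\gamma\sim e^{\bar\chi}/2$, this is the first formula in (10).

**Regime III.** We first check the uniqueness of the root. We have $\Phi(u)<0$ for $u<0$, $\Phi(0)=-3\Sigma$, and $\Phi(1)=4(E^2+H^2-2\Sigma)>0$. If $\Sigma=0$, the only real root is $0$.

If $\Sigma>0$, there are one or three roots in $(0,1)$, counted with multiplicity. For three such roots, the ratio of their sum to their product would exceed 3. By Vieta's formulas it is $5/3$. So $u_*$ is unique, and $\Phi$ has the sign of $u-u_*$ on $[-1,1]$.

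Define

$$\tilde W=\int_0^t\sigma\bar\gamma(E^2-\bar u\Sigma)\,dt,\qquad\tilde P=\int_0^t\sigma\bar\gamma(\Sigma-\bar uH^2)\,dt.$$

By Lemma 1, $\theta_m\asymp\theta\to\infty$ and $\int_0^t\sigma F\,dt\lesssim t\theta^{2-k}\lesssim W$. Thus (3) and (25) give $\tilde W=W+o(W)$ and $\tilde P=P+o(W)$.

Since $\bar T\to\infty$, (8) shows that $\xi=\tilde P/\tilde W$ satisfies

$$\xi=\frac{4\bar u}{3+\bar u^2}+o(1).$$

Introduce a new time by $d\tau=\sigma\bar\gamma\,dt/\tilde W$. It tends to infinity, because $d\ln\tilde W/d\tau$ is bounded. Then

$$\frac{d\xi}{d\tau}=\Sigma-\bar uH^2-\xi(E^2-\bar u\Sigma)=-\frac{\Phi(\bar u)}{3+\bar u^2}+o(1).$$

The map $u\mapsto4u/(3+u^2)$ is an increasing homeomorphism of $[-1,1]$. Let $\xi_*$ be the image of $u_*$. Outside any neighbourhood of $\xi_*$, the derivative $d\xi/d\tau$ eventually points towards $\xi_*$ and is bounded away from zero. Hence $\xi\to\xi_*$ and $\bar u\to u_*$.

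The limit of $\mathcal E^2$ is $\gamma_*^2(E^2-u_*\Sigma)(1-u_*\xi_*)$. It is positive because $\boldsymbol\ell\cdot\boldsymbol{\mathcal E}\ge c$, so $E^2-u_*\Sigma>0$. We now have

$$\tilde W\sim\frac{11\pi^2}{180}\gamma_*^2(3+u_*^2)\bar T^4,\qquad\frac{d\tilde W}{dt}\sim\frac{q^2}{9\nu_0}\gamma_*(E^2-u_*\Sigma)\bar T^{2-k}.$$

So $d\tilde W^{(2+k)/4}/dt$ has a positive limit, and integration gives the first formula in (12).

**The distance from equilibrium in regimes II and III.** The identity $\bar T\,d\bar S=\bar\gamma(dW-\bar u\,dP)$ gives $\dot\Delta=\mathbf J\cdot\boldsymbol{\mathcal E}/\bar T-D$. Whenever $T\asymp\bar T$, (16) and (20) imply

$$\dot\Delta\le-D/2+C\bar T\mathcal E^2/\bar\nu.\tag{26}$$

This covers regime III, and regime II when $\alpha\le\alpha_0$. In regime II with $\alpha>\alpha_0$,

$$|\mathbf J\cdot\boldsymbol{\mathcal E}|/\bar T\lesssim T^3/\bar\gamma\lesssim\theta^{\kappa-2}D,$$

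so (26) holds there too for large $t$.

An inequality $\dot\Delta\le-ct^i\Delta+Ct^j$ with $i>-1$ implies $\Delta=O(t^{j-i})$, since a large multiple of $t^{j-i}$ is eventually a supersolution. We apply this using $D\gtrsim\nu\Delta/\gamma$.

In regime II, $\nu/\gamma\asymp\nu T^2/\bar\gamma\gtrsim t^{-1/3}$ and $\mathcal E^2\asymp t^{-2/3}$. Thus $\Delta=O(t^{-1/3})$, while $\bar S\asymp t^{1/3}$.

In regime III, $\dot\Delta\le-c\theta^k\Delta+C\theta^{1-k}$ with $\theta\asymp t^{1/(2+k)}$. Thus $\Delta=O(\theta^{1-2k})$, while $\bar S\asymp\theta^3$.

The bounds on $R$ follow from (19). This completes the proof of Theorem 2. ∎

## 3. Conclusions

1. The exponential growth of photons found in [1] is incompatible with energy balance and the Pauli principle, whatever the collision term. The exponent 4 in Theorem 1 cannot be lowered: for $\nu=(1+T)^k$, regime III has $W\asymp t^{4/(2+k)}$, and $k$ may be arbitrarily close to $-1$.

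2. For the collision term (6), the distributions approach drifting Fermi–Dirac and Planck forms in every constant field. For $k=1$ the results are:

| Fields | Drift velocity | Temperature | Energy density |
|---|---|---|---|
| $\mathbf E\perp\mathbf H$, $E<H$ | $\to E/H$ | finite limit | finite limit |
| $\mathbf E\perp\mathbf H$, $E=H$ | $1-\bar u\asymp t^{-2/3}$ | finite limit | $\asymp t^{2/3}$ |
| all others | $\to u_*<1$ | $\asymp t^{1/3}$ | $\asymp t^{4/3}$ |

3. The limiting velocity does not depend on the mass, the charge, the collision rates or the admissible initial state. In crossed fields with $E>H$, the cubic factorizes as $\Phi=(Hu-E)(Hu^2-4Eu+3H)$. The superluminal Hall velocity $E/H$ is a root, but the system selects

$$u_*=\frac{3H}{2E+\sqrt{4E^2-3H^2}}.$$

For $H>0$ this is smaller even than $H/E$, the velocity of the frame in which the magnetic field vanishes.

4. At $E=H$ the energy grows with the exponent $2/3$ known for a single charge [13], but for a different reason. The Lorentz factor and the laboratory carrier density of $\bar M$ each grow as $t^{1/3}$, at a fixed limiting temperature.

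5. The factor $(1-u^2)^{-1}$ emphasized in [1] appears here in $W=w\bar\gamma^2-\Pi$. It is the ordinary Lorentz transformation of an energy density, and requires neither a photon mass nor tachyons.

6. Both theorems concern a uniform plasma in maintained fields, without Landau quantization or pair creation from the vacuum. Theorem 2 also uses the symmetry (5) and the collision term (6). Its extension to non-symmetric states and to the full QED collision integral is not proved here.

## 4. Reference

1. Gassym T. M., 2000, arXiv:cond-mat/0001333.
2. Gassym T. M., 2000, arXiv:quant-ph/0012123.
3. de Groot S. R., van Leeuwen W. A., van Weert Ch. G., 1980, *Relativistic Kinetic Theory*, North-Holland.
4. Modak A., Shaikh A., Kurian M., Panda B., Dash S., 2026, arXiv:2604.27800.
5. Benedetti A., Ruffini R., Vereshchagin G. V., 2013, arXiv:1303.2916.
6. Sahoo B., Yee H.-U., 2010, arXiv:1004.3541.
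7. Anderson J. L., Witting H. R., 1974, Physica, 74, 466–488.
8. Hwang B.-H., Yun S.-B., 2018, arXiv:1811.10023.
9. He L.-B., Höfer R. M., Ji J., Winter R., 2026, arXiv:2605.14520.
10. Bardos C., Golse F., Levermore C. D., 1993, Comm. Pure Appl. Math., 46, 667–753.
11. Dolbeault J., Mouhot C., Schmeiser C., 2015, Trans. Amer. Math. Soc., 367, 3807–3828.
12. Arnold P., Moore G. D., Yaffe L. G., 2000, JHEP, 11, 001.
13. Landau L. D., Lifshitz E. M., 1975, *The Classical Theory of Fields*, Pergamon, §22.
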